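\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thma}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{defin}{Definition}
\numberwithin{equation}{section}

\newcommand{\So}{\mathcal S^-_g}
\newcommand{\cSo}{\overline{\mathcal S}{}^-_g}
\newcommand{\W}{\mathrm W_g}
\newcommand{\Cau}{\mathrm{Cau}_g}
\newcommand{\cW}{\overline{\mathrm W}_g}
\newcommand{\cCau}{\overline{\mathrm{Cau}}_g}
\newcommand{\Zg}{\mathcal Z_g}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\CC}{\mathcal C}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}

\begin{document}

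\title[The caustic and base point divisors via Wronskians]{The caustic and base point divisors on the moduli space of odd spin curves via Wronskians.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A zero $p$ of the section of an odd theta characteristic $\eta$ determines a pencil $|\eta+p|$. M.~Basok found the classes of the two divisors in the moduli space of odd spin curves along which this pencil acquires a base point, or a triple point other than $p$. We give a short proof of his formulas for all $g\geq 4$. Both divisors are cut out by explicit sections of line bundles, and all the coefficients follow at once from the Riemann--Roch formula and a local computation at a node. No test curves, limit linear series or irreducibility theorems are used.
\end{abstract}

\maketitle

\section{Introduction.}

G.~Farkas and A.~Verra~\cite{FV} proved that the moduli space $\cSo$ of odd spin curves is of general type exactly when $g\geq 12$. A key step was to find the class of the divisor $\Zg$ of odd theta characteristics whose section has a multiple zero. M.~Basok~\cite{Ba} observed that $\Zg$ is one of three divisors along which a natural pencil degenerates, and computed the classes of the other two. The purpose of this note is to simplify the proof of his theorem.

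We work over $\mathbb C$. Let $(C,\eta)$ be a smooth odd spin curve with $h^0(\eta)=1$, and let $\supp(\eta)$ be the set of zeros of the section of $\eta$. By Riemann--Roch, $|\eta+p|$ is a pencil for each $p\in\supp(\eta)$, and $p$ is not one of its base points.

\begin{defin}
The \emph{base point divisor} $\W\subset\So$ is the closure of the set of such $(C,\eta)$ for which one of these pencils has a base point. The \emph{caustic divisor} $\Cau\subset\So$ is the closure of the set where $h^0(\eta+p-3q)>0$ for some $p\in\supp(\eta)$ and $q\neq p$. Their closures in $\cSo$ are $\cW$ and $\cCau$.
\end{defin}

As in~\cite{FV}, we speak of $\supp(\eta)$ only when $h^0(\eta)=1$. The remaining spin curves form a locus of codimension at least two (Proposition~\ref{prop:divisor}), which has no effect on divisor classes.

\begin{thma}[Basok]\label{main}
Let $g\geq 4$. Then $\cCau$ and $\cW$ are divisors, and in $\Pic(\cSo)\otimes\mathbb Q$
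\begin{align*}
[\cCau]&=\frac{9g^2+179g-134}{2}\lambda-\frac{9g^2+59g-50}{8}\alpha_0-(24g-22)\beta_0\\
&\qquad-\sum_{j=1}^{g-1}(g-j)(9g+27j-19)\alpha_j,\\
2[\cW]&=\frac{g^2+11g-6}{2}\lambda-\frac{g^2+3g-2}{8}\alpha_0-(2g-2)\beta_0-\sum_{j=1}^{g-1}(g-j)(g+3j-3)\alpha_j.
\end{align*}
\end{thma}

\begin{proof}
All components of both loci have codimension one by Corollary~\ref{cor:pure}. Proposition~\ref{prop:classes} gives $2[\cW]$ and $[\cCau]+2[\cW]$, and the first formula is the difference of the two. Neither locus is empty, because $\lambda$ is non-zero on $\So$.
\end{proof}

In~\cite{Ba} the coefficients at $\lambda$ are found on a tower of auxiliary moduli spaces, and the boundary coefficients by intersecting with four kinds of test curves. That argument relies on limit linear series, on the classification of components of strata of holomorphic and meromorphic differentials, on the smoothness of the general Scorza curve, and on the class of $\Zg$. We need none of these results, nor the fact that $\lambda$ and the boundary classes generate the Picard group.

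Our strategy is the following. If $s,s_p$ is a basis of $H^0(\eta+p)$ with $s\in H^0(\eta)$, then the values of $s_p$ at the other zeros of $s$ cut out $2\W$, and the discriminant of the Wronskian $s\,ds_p-s_p\,ds$ cuts out $\Cau+2\W$. We extend these sections over the boundary and read off their orders of vanishing there. Every genericity and multiplicity statement that this requires is derived from one fact: Wronskians of spinors are conormal vectors in moduli (Lemma~\ref{lem:conormal}). This includes the fact that a general point of either divisor comes from a single pair $\{p,q\}$, which is used in~\cite{Ba} without a separate proof.

Several of the ideas are borrowed. The Wronskian of $|\eta+p|$ appears in~\cite[Section~5]{Ba}, over smooth curves, as a check on the coefficients at $\lambda$; the restrictions of our formulas \eqref{eq:ell} and \eqref{eq:psi} to $\So$ are also in that paper. Removing vertical components from a relative Wronskian is a technique of Cukierman~\cite{Cu}; see also~\cite{EG}. Lemma~\ref{lem:conormal} is a pointed version of a tangent space computation of Teixidor i Bigas~\cite{Te} and Nagaraj~\cite{Na}; compare~\cite{Po}. Lemma~\ref{lem:legendre} uses the standard description of deformations of a Legendrian curve by sections of the contact line bundle, cf.~\cite{Me}.

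Section~\ref{sec:moduli} fixes notation. Section~\ref{sec:geometry} describes the pencils in codimension zero and one. In Section~\ref{sec:equations} we construct the sections and find their divisors, and in Section~\ref{sec:classes} we compute their classes and test the result.

\section{Odd spin curves in codimension one.}\label{sec:moduli}

\subsection{The boundary.}
We refer to~\cite{Co} and~\cite[Section~1]{FV} for the following facts. Let $B$ be the normalization of the stack $\overline{\mathcal M}_g$ in the cover $\So\to\mathcal M_g$. Its coarse space is $\cSo$. Since we compute divisor classes, we remove closed subsets of codimension at least two from $B$ whenever convenient.

The boundary of $B$ consists of divisors $A_0,B_0,A_1,\dots,A_{g-1}$, with classes $\alpha_0,\beta_0,\alpha_1,\dots,\alpha_{g-1}$. The map to $\overline{\mathcal M}_g$ is simply ramified along $B_0$ and \'etale elsewhere. Let $\pi:\CC\to B$ be the universal stable curve with the node over $B_0$ blown up. Near a node of a fiber, $\CC$ is then given by $zw=t$, where $t$ is a local equation of the boundary.

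Locally on $B$, the theta characteristic extends to a line bundle $L$ with $L^2\simeq\omega_\pi(-V)$, where $V$ is a vertical divisor. The fibers, $V$ and $L$ are as follows.
\begin{itemize}
\item Over $A_0$ the fiber is irreducible, with normalization $(N,x,y)$, and $V=0$. The pullback of $L$ to $N$ is a square root of $K_N(x+y)$.
\item Over $B_0$ the fiber is $N\cup E$, where $E\simeq\mathbb P^1$ meets $N$ at $x$ and $y$, and $V=E$. The bundle $L|_N$ is an odd theta characteristic, and $L|_E=\OO(1)$.
\item Over $A_j$, $j\geq1$, the fiber is the union of $(X,x)$ of genus $j$ and $(Y,y)$ of genus $h=g-j$, and $V=Y$. Here $L|_X=\eta_X$ and $L|_Y=\eta_Y(y)$, with $\eta_X$ odd and $\eta_Y$ even.
\end{itemize}
In the last case Cornalba's exceptional component is not needed: after a twist by $-Y$ his line bundle is trivial on it, and becomes a square root of $\omega_\pi(-Y)$ on the stable curve. We keep the abbreviation $h=g-j$, and sums over $j$ run from $1$ to $g-1$.

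\subsection{Relations in the rational Picard group.}
For divisor classes on $\CC$ put $\pair{F}{G}=\pi_*(F\cdot G)$. Let $K=c_1(\omega_\pi)$ and let $\lambda$ be the Hodge class. The Riemann--Roch formula for families of nodal curves and Mumford's formula~\cite[Chapter~XIII]{ACG} state that
\begin{gather}
c_1(R\pi_*\OO(F))=\lambda+\tfrac12\pair{F}{F-K},\label{eq:RR}\\
\kappa:=\pair KK=12\lambda-\alpha_0-2\beta_0-\sum\alpha_j.\label{eq:kappa}
\end{gather}
Let $R\subset\CC$ be an effective divisor, finite over $B$. The discriminant of $R\to B$ is a section of $(\det\pi_*\OO_R)^{-2}$. By~\eqref{eq:RR} for $F=0$ and $F=-R$, its class is $\pair{R}{R+K}$.

\section{Wronskians and the geometry of $\W$ and $\Cau$.}\label{sec:geometry}

\subsection{Wronskians as conormal vectors.}
Let $N$ be a smooth curve, $\Sigma\subset N$ a finite set, and $M$ a line bundle with $M^2\simeq K_N(J)$ for a divisor $J$ supported on $\Sigma$. Then $K_N-M=M(-J)$. Away from $\Sigma$, rational sections of $M$ can be written locally as $\sigma=a\sqrt{dz}$ and $\tau=b\sqrt{dz}$. Their Wronskian is the quadratic differential
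\[
[\sigma,\tau]=(ab'-a'b)\,dz^2=\sigma\tau\,d\log(\tau/\sigma).
\]
It is zero only if $\sigma$ and $\tau$ are proportional. If $\sigma\in H^0(M)$ and $\tau\in H^0(K_N-M)$, then $\sigma\tau$ is a holomorphic differential. In that case the poles of $[\sigma,\tau]$ are simple, they lie in $\supp J$, and \emph{there is no pole at a zero of $\sigma\tau$}. In particular $[\sigma,\tau]$ is a linear form on the space $H^1(T_N(-\Sigma))$ of first order deformations of $(N,\Sigma)$. The square root $M$ extends uniquely along any such deformation.

\begin{lemma}\label{lem:conormal}
If $\sigma\in H^0(M)$ extends along $\xi\in H^1(T_N(-\Sigma))$, then $[\sigma,\tau]$ annihilates $\xi$ for every $\tau\in H^0(K_N-M)$.
\end{lemma}

\begin{proof}
Represent $\xi$ by regluing a disc around a point $o\notin\Sigma$ along a vector field $v\,\partial_z$ on the punctured disc. Since $\sigma$ extends, its Lie derivative $(va'+\frac12v'a)\sqrt{dz}$ is the difference of a section of $M$ on $N\smallsetminus\{o\}$ and a section on the disc. Multiply by $\tau$ and apply the residue theorem:
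\[
0=\Res_o\,(va'+\tfrac12v'a)\,b\,dz=-\tfrac12\Res_o\,v\,(ab'-a'b)\,dz.\qedhere
\]
\end{proof}

We apply the lemma at a general point of an algebraic family. After a generically finite base change, any auxiliary points that exist on the general member move with it, and all sections of the bundles involved extend. Call a quadratic differential with at most simple poles at these points \emph{conormal} if it annihilates the Kodaira--Spencer classes of the pointed family. Marking further points does not change this notion. Thus all the Wronskians in Lemma~\ref{lem:conormal} are conormal.

\begin{cor}\label{cor:gap}
At a general point of a family, let $\sigma\in H^0(M)$ vanish to order $b$ at $q$. Let $1\leq k\leq b$, and suppose that no section of $M$ vanishes to order exactly $k-1$ at $q$. Then $K_N-M$ has a rational section $\tau$ with polar divisor $kq$. For any such $\tau$ the Wronskian $[\sigma,\tau]$ is conormal, and it has no pole at $q$ if $k<b$.
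\end{cor}

\begin{proof}
The section $\tau$ exists by Riemann--Roch. Apply Lemma~\ref{lem:conormal} to $M(-kq)$.
\end{proof}

Recall that if a pencil has vanishing sequence $(a,b)$ at a point, then its Wronskian vanishes there to order $a+b-1$.

\subsection{Pencils on a general curve.}
The next lemma covers the general smooth fiber of $\pi$ and all components of the general singular fibers except $E$.

\begin{lemma}\label{lem:general}
Let $(N,\Sigma)$ be a general pointed curve. Let $M_0$, with $M_0^2\simeq K_N(J)$, be one of the following: an odd theta characteristic, with $J=0$; an even one twisted by $y$, with $\Sigma=\{y\}$ and $J=2y$; or any square root of $K_N(J)$, with $\Sigma=\{x,y\}$ and $J=x+y$.
\begin{enumerate}
\item $H^0(M_0)$ is spanned by one section $s$. Its zeros are simple and lie outside $\Sigma$.
\item Let $M=M_0(A)$, where $A$ is either a zero $p$ of $s$, or an effective divisor supported on $\Sigma$ with $h^0(M)=2$. Then $|M|$ is a pencil with vanishing sequence $(0,1)$ or $(0,2)$ at every point outside $\Sigma$.
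\item The ramification index of $|M_0(p)|$ at $q\in\Sigma$ is at most $\max(1,\ord_qJ)$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $(N,\Sigma)$ is general, a conormal differential with no poles outside $\Sigma$ is zero.

(1) It follows that every section of $M_0$ is proportional to every section of $K_N-M_0$. So either $h^0(M_0)=h^1(M_0)=1$, or one of these numbers vanishes. This gives $h^0(M_0)=1$, by parity in the first case and because $\chi(M_0)=1$ in the other two.

The section $s$ does not vanish on $\Sigma$. In the first case this is because $\Sigma$ is general. In the second, $h^0(M_0(-y))\leq 1$ is even. In the third, the residue theorem for $s^2$ would make $s$ vanish at both $x$ and $y$, so that $s\in H^0(K_N-M_0)=0$.

If $s(p)=0$, Corollary~\ref{cor:gap} with $k=1$ gives a rational section $s_p$ of $M_0(-J)$ with polar divisor $p$. The conormal differential $[s,s_p]$ is non-zero, so it must have a pole at $p$. Hence $p$ is a simple zero. Note that $s,s_p$ is a basis of $H^0(M_0(p))$, with vanishing sequence $(0,2)$ at $p$.

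(2), (3) Suppose that one of the claims fails at $q$. Let $(a,b)$ be the vanishing sequence there, and let $\sigma\in H^0(M)$ have order $b$. In case (2) we can choose $1\leq k<b$ with $k-1\neq a$. In case (3) we have $a=0$ and $b\geq2$, and we take $k=b$. Corollary~\ref{cor:gap} gives a section $\tau$ such that $[\sigma,\tau]$ is conormal, with poles only on $\Sigma\cup\supp A$. Since $k>\ord_qJ$, we have $\tau\notin H^0(M)$. If $A=p$, we cancel the pole at $p$ by subtracting a multiple of $[s,s_p]$, which amounts to changing $\tau$ by an element of $H^0(M)$. We are left with a non-zero conormal differential with no poles outside $\Sigma$, a contradiction.
\end{proof}

\begin{cor}\label{cor:pure}
Every component of $\W$ and of $\Cau$ has codimension one.
\end{cor}

\begin{proof}
The quadruples $(C,\eta,p,q)$ with $h^0(\eta)=1$, $p\in\supp(\eta)$ and $q\neq p$ form a space of pure dimension $3g-2$. The two conditions say that a $1\times2$, respectively a $3\times 2$, matrix drops rank. So they define loci whose components have dimension at least $3g-4$. These loci have finite fibers over $\So$, and they do not dominate it, by Lemma~\ref{lem:general} with $\Sigma=\varnothing$.
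\end{proof}

\subsection{Pencils at a general point of a divisor.}
In this subsection $g\geq4$, and $(C,\eta)$ is a general point of an arbitrary irreducible divisor $H\subset\So$. Since $\dim H=3g-4$, the space $\NN(\Sigma)$ of conormal differentials with poles on $\Sigma$ satisfies
\begin{equation}\label{eq:dim}
\dim\NN(\Sigma)=|\Sigma|+1.
\end{equation}
Let $p\in\supp(\eta)$ and $q\neq p$. Call $(p,q)$ a \emph{base pair} if $q$ is a base point of $|\eta+p|$. Call it a \emph{caustic pair} if $q$ is not a base point and $h^0(\eta+p-3q)>0$. These \emph{special pairs} account for all multiple zeros $q\neq p$ of the Wronskian of $|\eta+p|$. If $(p,q)$ is a base pair, then $q\in\supp(\eta)$, and $(q,p)$ is a base pair too, by Riemann--Roch.

\begin{prop}\label{prop:divisor}
We have $h^0(\eta)=1$, and the section $s$ of $\eta$ has no zero of order greater than two. If there is a special pair $(p,q)$, then:
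\begin{enumerate}
\item all zeros of $s$ are simple;
\item the vanishing sequence of $|\eta+p|$ at $q$ is $(1,2)$ or $(0,3)$;
\item there is no other special pair, except $(q,p)$ when $(p,q)$ is a base pair;
\item the value at $q$ of the Wronskian of $|\eta+p|$ has non-zero differential as a function on the deformation space of $C$. Here $p$ moves as a zero of $s$, and $q$ moves as a zero of $s$ for a base pair and arbitrarily for a caustic pair.
\end{enumerate}
\end{prop}

We use the following lemma, whose proof comes at the end of the subsection.

\begin{lemma}\label{lem:legendre}
Let $P$ be an effective divisor on $C$, and let $\sigma_1,\dots,\sigma_4\in H^0(\eta+P)$ satisfy $[\sigma_1,\sigma_2]=[\sigma_3,\sigma_4]$. Suppose that either $\deg P\leq4$, or $\deg P\leq 6$ and $\sigma_1/\sigma_2$ has a zero of order exactly five. Then $\sigma_1\wedge\sigma_2=\sigma_3\wedge\sigma_4$.
\end{lemma}

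\begin{proof}[Proof of Proposition~\ref{prop:divisor}]
Let $s\neq0$ be a section of $\eta$, with divisor $D$. The space $[s,H^0(\eta)]$ has dimension $h^0(\eta)-1$ and lies in the line $\NN(\varnothing)$. So $h^0(\eta)=1$, by parity. For $0\leq A\leq D$, Lemma~\ref{lem:conormal} with $M=\eta(-A)$ now shows that $[s,H^0(\eta+A)]$ is a space of conormal differentials of dimension $\deg A$. Their poles lie at points of $A$ that are not in $D-A$. Taking $A=D-D_{\mathrm{red}}$, we get $\deg(D-D_{\mathrm{red}})\leq1$, which proves the first sentence.

For a base pair put $k=1$ and $\Sigma=\{p,q\}$, and let $\sigma\in H^0(\eta+p)$ be any section independent of $s$. For a caustic pair put $k=2$ and $\Sigma=\{p\}$, and take $0\neq\sigma\in H^0(\eta+p-3q)$. It is independent of $s$, which has no triple zero, and therefore $s(q)\neq0$. In both cases $\sigma$ has a pole at $p$ as a section of $\eta$. Corollary~\ref{cor:gap} gives $\tau\in H^0(\eta-p+kq)$ with a pole of order $k$ at $q$ and with $[\sigma,\tau]\in\NN(\Sigma)$. Their poles show that $s,\sigma,\tau$ are linearly independent.

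(1) Suppose that $r$ is a double zero of $s$. By~\eqref{eq:dim}, the space $[s,H^0(\eta+\Sigma+r)]$ is all of $\NN(\Sigma)$. Thus $[\sigma,\tau]=[s,\rho]$ for some $\rho\in H^0(\eta+\Sigma+r)$. This contradicts Lemma~\ref{lem:legendre} with $P=p+kq+r$.

By (1), we may add multiples of $s$ to $\tau$ and $\sigma$ so that $\ord_p\tau\geq2$ and $\ord_q\sigma>k$. Then $\sigma\tau$ vanishes at $p$ and $q$. Hence $[\sigma,\tau]$ is holomorphic and spans $\NN(\varnothing)$.

(2) We must show that $\ord_q\sigma=k+1$. Otherwise $2$ is not a vanishing order at $q$, and Corollary~\ref{cor:gap} gives $\rho\in H^0(\eta-p+3q)$ with a triple pole and with $[\sigma,\rho]\in\NN(\Sigma)$. The Wronskians $[\sigma,s]$, $[\sigma,\tau]$, $[s,\tau]$ are conormal. They are independent, because every bivector in a three-dimensional space is decomposable. By~\eqref{eq:dim}, all three of them span $\NN(\Sigma)$ for a base pair, and the first two span it for a caustic pair. So there is a relation
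\[
[\sigma,\,\rho+c_1s+c_2\tau]=[c_3s,\,\tau].
\]
This contradicts Lemma~\ref{lem:legendre} with $P=p+3q$.

(3) Take a second special pair $(\tilde p,\tilde q)$, with data $\tilde k,\tilde\sigma,\tilde\tau$. After scaling, $[\sigma,\tau]=[\tilde\sigma,\tilde\tau]$, since both span $\NN(\varnothing)$. Put $P=p+kq+\tilde p+\tilde k\tilde q$. If both pairs are base pairs, then $\deg P=4$. If, say, $(p,q)$ is a caustic pair, then $\deg P\leq 6$, and $\ord_q(\sigma/\tau)=5$ by (2). By Lemma~\ref{lem:legendre}, the pairs $\sigma,\tau$ and $\tilde\sigma,\tilde\tau$ span the same plane. Comparing polar divisors gives $p+kq=\tilde p+\tilde k\tilde q$.

(4) Extend $s$ and $\sigma$ over the deformation space as sections of $\eta$ and $\eta(p)$. For a base pair put $u=\sigma(q)$. For a caustic pair, subtract a multiple of $s$ so that $\sigma(q)$ vanishes identically, and put $u=\sigma'(q)$. In both cases $[s,\sigma](q)$ is a unit times $u$. If $du(\xi)=0$, then $\sigma$ extends along $\xi$ as a section of $\eta(p-kq)$, so $[\sigma,\tau]$ annihilates $\xi$ by Lemma~\ref{lem:conormal}. Since $[\sigma,\tau]$ is holomorphic and non-zero, $du\neq0$.
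\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:legendre}]
If the $\sigma_i$ are dependent, then $\sigma_1\wedge\sigma_2-\sigma_3\wedge\sigma_4$ is decomposable and has zero Wronskian, so it is zero. Suppose that they are independent. Then $\sigma=(\sigma_1,\dots,\sigma_4)$ maps $C$, with some degree $n$, onto a non-degenerate curve $\Lambda\subset\mathbb P^3$. The hypothesis reads $\Omega(\sigma,\sigma')=0$ for a symplectic form $\Omega$ on $\mathbb C^4$.

We first show that $n\geq2$. As $(C,\eta)$ is general in $H$, these data vary over a germ $T$ of $H$. Letting $\mathrm{Sp}(\Omega)$ act on $\sigma$, we get a family over $T\times\mathrm{Sp}(\Omega)$, which has dimension $3g+6$. The derivative $\dot\sigma$ along a tangent vector is defined locally on $C$ modulo $\sigma$ and $\sigma'$. Hence $\Omega(\sigma,\dot\sigma)$ is a well-defined element of $H^0(K_C+2P)$. This space has dimension at most $g+11<3g+6$, so near a general point there is a non-zero vector field along which $\Omega(\sigma,\dot\sigma)=0$.

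Differentiate this identity along $C$, differentiate $\Omega(\sigma,\sigma')=0$ along the vector field, and subtract. The result is $\Omega(\sigma',\dot\sigma)=0$. So $\dot\sigma$ lies in the Lagrangian plane spanned by $\sigma$ and $\sigma'$, which means that $\Lambda$ is constant along integral curves. If $n=1$, then $C$, and hence the point of $T$, is constant as well. Then infinitely many projective transformations preserve $\Lambda$, which is impossible because $\mathrm{Aut}(C)$ is finite.

So $n\geq2$. By counting branch points, such covers of irrational curves depend on at most $2g-2$ moduli, and covers of $\mathbb P^1$ on at most $2g+2n-5$. Since $\dim H=3g-4$, the curve $\Lambda$ is rational and $g\leq2n-1$. In particular $n\geq3$. From $n\deg\Lambda\leq g-1+\deg P$ we get
\[
3\leq n(\deg\Lambda-2)\leq\deg P-2.
\]
This excludes $\deg P\leq4$. For $\deg P\leq 6$ it forces $\deg\Lambda=3$ and $n\leq4$. But then $\sigma_1/\sigma_2$ is a composition of two maps of degree at most four, and cannot have a zero of order five.
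\end{proof}

\section{Equations for $\cW$ and $\cCau$.}\label{sec:equations}

\subsection{The sections and their zeros on $\So$.}
On the general singular fibers of $\pi$, Lemma~\ref{lem:general}(1) shows that a section of $L$ is determined by its value at any one node. By semicontinuity and Proposition~\ref{prop:divisor}, we may therefore assume that $h^0(L)=1$ on all fibers. The zeros of the section form a divisor $D\subset\CC$ which is finite over $B$, misses the nodes, and is \'etale near the boundary. Locally on $B$ we have $L\simeq\OO(D)$.

Replace $B$ by the normalization of the cover that orders these zeros, so that $D=p_1+\dots+p_{g-1}$ is a sum of sections. A finite cover loses no relations between rational divisor classes. This one is branched only over $\Zg$. By Proposition~\ref{prop:divisor}(1), it is \'etale over the general points of $\W$ and $\Cau$, as well as those of the boundary.

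On each fiber $h^0(D+p_i)=2$: it is at least two by semicontinuity, and at most $h^0(D)+1$. So there is an exact sequence of vector bundles
\[
0\to\OO_B\to\pi_*\OO(D+p_i)\to\OO(D+p_i)|_{p_i}\to0 .
\]
Let $\nu_i=\pair{D+p_i}{p_i}$ be the class of the quotient. A local generator of the quotient lifts to a rational function $f_i$ on $\CC$, unique up to adding a function on $B$. This ambiguity affects neither the restriction
\[
e_{il}=f_i|_{p_l}\in\OO(D+p_i)|_{p_l},\qquad l\neq i,
\]
nor the relative differential $df_i$, which we regard as a section of $\omega_\pi(2D+p_i)$. Write $\dv(df_i)=R_i+V_i$, with $V_i$ vertical and $R_i$ finite over $B$. Let $d_i$ be the discriminant of $R_i\to B$. Then
\begin{equation}\label{eq:sections}
\begin{gathered}
\dv e_{il}\equiv\pair{D+p_i}{p_l}-\nu_i,\qquad \dv d_i\equiv\pair{R_i}{R_i+K},\\
R_i+V_i\equiv K+2D+p_i-\pi^*\nu_i.
\end{gathered}
\end{equation}

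\begin{lemma}\label{lem:interior}
Over $\So$ we have $V_i=0$, $\ \sum_{i\neq l}\dv e_{il}=2\W$ and $\sum_i\dv d_i=\Cau+2\W$.
\end{lemma}

\begin{proof}
On a smooth fiber $f_i=s_p/s$, where $p=p_i$ and $s,s_p$ is a basis of $H^0(\eta+p)$. So $df_i$ is the non-zero section $[s,s_p]$ of $2K_C+p$, and $e_{il}$ is the value at $p_l$ of $s_p\in H^0(\eta+p)$. Consider a general point of a divisor, and apply Proposition~\ref{prop:divisor}. The order of $df_i$ at $p$ is $\ord_ps-1\leq1$. Hence only special pairs contribute to $d_i$, and only base pairs contribute to $e_{il}$.

Let $(p,q)$ be a special pair. By (2) and (4), $R_i$ is given near $q$ by $z^2+c_1z+c_0=0$, where $c_0$ and $c_1$ vanish at our point and $dc_0\neq0$. So this pair contributes the simple zero of $c_1^2-4c_0$ to $d_i$. If it is a base pair, with $q=p_l$, then $[s,s_p](q)=-s'(q)s_p(q)$ shows that $e_{il}$ has a simple zero too. Finally, by (2) and (3), a general point of $\Cau$ carries exactly one special pair, which is caustic. A general point of $\W$ carries exactly two, both base pairs.
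\end{proof}

\subsection{Orders of vanishing along the boundary.}

\begin{lemma}\label{lem:boundary}
Along the boundary, $V_i$ and the orders of $e_{il}$ and $d_i$ are as follows. The last column is the coefficient of the boundary divisor in $\pair{V_i}{3K+4D-V_i}$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c|c|c|c}
&p_i\text{ lies on}&\text{number of such }i&V_i&\sum_{l\neq i}\ord e_{il}&\ord d_i&\text{coefficient}\\ \hline
A_0&N&g-1&0&0&1&0\\
B_0&N&g-2&0&0&2&0\\
B_0&E&1&N&g-2&0&10g-12\\
A_j&X&j-1&Y&h&0&10h-2\\
A_j&Y&h&2X&2(j-1)&0&20j-10
\end{array}
\]
\end{lemma}

\begin{proof}
The numbers of indices $i$ are the degrees of $L$ on the components. Restrict to a general disc transversal to the boundary, with coordinate $t$, and write $f=f_i$. Near a node $zw=t$ the function $f$ is regular, and
\begin{equation}\label{eq:node}
df=(zf_z-wf_w)\,\frac{dz}{z}.
\end{equation}
First consider the component containing $p_i$. Away from the nodes, $df$ has only simple zeros on it, and $e_{il}\neq0$ for every other $p_l$ on it. For $N$, $X$ and $Y$ this is Lemma~\ref{lem:general}(2). For $E$ it holds because $f|_E$ has degree two.

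\emph{The first two rows.} Over $B_0$ we have $f(x)\neq f(y)$, since $x$ and $y$ are general points of $N$. So $f|_E$ has degree one, with its pole at $D\cap E$, and smooth points of $E$ contribute nothing. Together with Lemma~\ref{lem:general}(3), this shows that in both rows $f$ is unramified on both branches at each node. By~\eqref{eq:node}, $R_i$ is then smooth at the node and transversal to both branches. Thus $t=zw$ has a double zero on $R_i$, and each node contributes a simple zero to $d_i$.

\emph{The last three rows.} Let $\Gamma$ be the component not containing $p_i$, and $\Sigma\subset\Gamma$ its set of nodes. Since $h^0(\Gamma,\OO(D))=1$, the function $f$ is constant on $\Gamma$. Subtract a function of $t$ so that $f$ vanishes along $\Gamma$ to the largest possible order $m\geq1$; this order is bounded by that of $df$. At a node, with $\Gamma=\{z=0\}$, write $f=z^mu$. Then $\bar f=(f/t^m)|_\Gamma$ equals $u(0,w)/w^m$ near the node, so it lies in $H^0(\Gamma,\OO(D+m\Sigma))$. It is not constant, because $m$ is maximal.

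Let $b$ be the ramification index of $f$ on the other branch $\{w=0\}$. Then $m\leq b$, with equality if and only if $u$ is a unit. Equality holds in each case:
\begin{itemize}
\item If $\Gamma=N$, then $f|_E$ has degree two and takes equal values at the two nodes. So $m=b=1$.
\item If $\Gamma=Y$, then $m=b=1$ by Lemma~\ref{lem:general}(3).
\item If $\Gamma=X$, then $b\leq2$ by Lemma~\ref{lem:general}(3), and $m\geq2$ because $h^0(\eta_X+x)=1$. So $m=b=2$.
\end{itemize}
By~\eqref{eq:node}, $df$ is a unit times $z^m\,dz/z$. Hence $V_i=m\Gamma$, and $R_i$ misses the nodes.

In each case $h^0(\Gamma,\OO(D+m\Sigma))=2$ by Riemann--Roch, so $1$ and $\bar f$ span a complete pencil. By Lemma~\ref{lem:general}(2), this pencil has no base points and only simple ramification outside $\Sigma$. The first property gives $\ord e_{il}=m$ for each $p_l$ on $\Gamma$. The second shows that the central fiber of $R_i$ is reduced, so $\ord d_i=0$.

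Finally, the last column is $m\,(3\deg K|_\Gamma+4\deg D|_\Gamma+m|\Sigma|)$.
\end{proof}

\section{Values of the coefficients.}\label{sec:classes}

\subsection{The classes of the sections.}

\begin{prop}\label{prop:classes}
In $\Pic(\cSo)\otimes\mathbb Q$ we have
\begin{align*}
2[\cW]&=\frac{g^2+11g-6}{2}\lambda-\frac{g^2+3g-2}{8}\alpha_0-(2g-2)\beta_0-\sum h(g+3j-3)\alpha_j,\\
[\cCau]+2[\cW]&=(5g^2+95g-70)\lambda-\frac{5g^2+31g-26}{4}\alpha_0-(26g-24)\beta_0\\
&\qquad-\sum h(10g+30j-22)\alpha_j.
\end{align*}
\end{prop}

\begin{proof}
Put $\psi=\pair KD$ and $\nu=\pair{D}{D-K}$, so that $\pair DD=\psi+\nu$. Adjunction gives $\pair{p_i}{p_i}=-\pair{K}{p_i}$. Hence $\sum\pair{p_i}{p_i}=-\psi$ and $\sum\nu_i=\nu$.

Since $L^2\simeq\omega_\pi(-V)$ locally on $B$, we have $K=2D+V+\pi^*\ell$ for a class $\ell$ on $B$. The description of $V$ gives
\[
\pair VV=-2\beta_0-\sum\alpha_j,\qquad \pair KV=\sum(2h-1)\alpha_j.
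\]
Substituting $2D=K-V-\pi^*\ell$ and using~\eqref{eq:kappa}, we find
\begin{equation}\label{eq:nu}
\nu=\tfrac14\bigl(\pair VV-\kappa\bigr)=-3\lambda+\tfrac14\alpha_0.
\end{equation}
Next, $\pi_*\OO(D)=\pi_*\OO(D+V)=\OO_B$, because $V$ contains no whole fiber. So the line bundle $R^1\pi_*\OO(D)$, being dual to $\pi_*\omega_\pi(-D)$, has class $-\ell$. Now~\eqref{eq:RR} gives
\begin{equation}\label{eq:ell}
\ell=\lambda+\tfrac12\nu=-\tfrac12\lambda+\tfrac18\alpha_0,
\end{equation}
and therefore
\begin{equation}\label{eq:psi}
\psi=\tfrac12\bigl(\kappa-\pair KV\bigr)-(g-1)\ell=\frac{g+11}{2}\lambda-\frac{g+3}{8}\alpha_0-\beta_0-\sum h\,\alpha_j.
\end{equation}

By~\eqref{eq:sections},
\[
\sum_{i\neq l}\dv e_{il}\equiv\sum_i\pair{D+p_i}{D-p_i}-(g-2)\nu=g\psi+\nu.
\]
Lemmas~\ref{lem:interior} and~\ref{lem:boundary} turn this into
\begin{equation}\label{eq:W}
2[\cW]=g\psi+\nu-(g-2)\beta_0-\sum3h(j-1)\alpha_j.
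\end{equation}

Now put $G_i=K+2D+p_i-\pi^*\nu_i$. The classes $G_i$ and $G_i+K$ have degrees $4g-3$ and $6g-5$ on the fibers, so
\begin{align*}
\sum_i\pair{G_i}{G_i+K}&=\sum_i\pair{K+2D+p_i}{2K+2D+p_i}-(10g-8)\nu\\
&=(2g-2)\kappa+(10g-4)\psi-(6g-8)\nu.
\end{align*}
Since $R_i\equiv G_i-V_i$ and $V_i$ is disjoint from $p_i$, we have
\[
\dv d_i\equiv\pair{G_i}{G_i+K}-\pair{V_i}{3K+4D-V_i}.
\]
Sum over $i$, and use Lemma~\ref{lem:interior} and the last two columns of Lemma~\ref{lem:boundary}:
\begin{equation}\label{eq:Cau}
\begin{split}
[\cCau]+2[\cW]&=(2g-2)\kappa+(10g-4)\psi-(6g-8)\nu-(g-1)\alpha_0-(12g-16)\beta_0\\
&\qquad-\sum\bigl((j-1)(10h-2)+h(20j-10)\bigr)\alpha_j.
\end{split}
\end{equation}
Substituting \eqref{eq:kappa}, \eqref{eq:nu} and \eqref{eq:psi} into \eqref{eq:W} and \eqref{eq:Cau} gives the two formulas.
\end{proof}

\subsection{Two tests.}
Neither of the following checks is used in the proof. The discriminant of $D\to B$ has class
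\[
\pair{D}{D+K}=2\psi+\nu=(g+8)\lambda-\frac{g+2}{4}\alpha_0-2\beta_0-\sum2h\,\alpha_j,
\]
which is the class of $\overline{\mathcal Z}_g$ found in~\cite{FV}. Also, both classes of Theorem~\ref{main} have degree zero on the two pencils of elliptic tails from~\cite[Section~1]{FV}. The non-zero intersection numbers of these pencils are $(\lambda,\alpha_0,\alpha_1)=(1,12,-1)$ and $(\lambda,\alpha_0,\beta_0,\alpha_{g-1})=(3,12,12,-3)$. In~\cite{Ba} this vanishing is the input that determines the coefficients at $\alpha_0$ and $\beta_0$.

\end{document}
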